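# Conics and the modularity of fibres in rigid families

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $K\subset\overline{\mathbb Q}\subset\mathbb C$ is a totally real number field, $G_K$ is its absolute Galois group, and $E$ is $\overline{\mathbb Q}_\ell$ or $\overline{\mathbb F}_\ell$ for an odd prime $\ell$. We fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$ for every prime $p$. Representations are continuous, and $\bar\rho$ denotes the semisimplified reduction of $\rho$. A two-dimensional representation of $G_K$ is *modular* if, up to semisimplification and Tate twist, it comes from a Hilbert eigenform over $K$. As in [Da], Eisenstein series are admitted. The lifting conjecture for $K$ is the following statement.

CONJECTURE 1.1. *Let $p$ be an odd prime, and let $\rho:G_K\to\mathbf{GL}_2(\overline{\mathbb Q}_p)$ be odd, unramified almost everywhere, and potentially semistable above $p$. If $\bar\rho$ is modular, so is $\rho$.*

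Darmon [Da] deduced from this conjecture that the fibres of certain rigid local systems are modular, by an induction which removes one odd prime at a time from the local monodromy. His proof draws on Belyi's theorems and on the abelian varieties with real multiplication of Katz and Cohen–Wolfart. Each step descends a torsion module to a smaller field, lifts its monodromy to obtain a new abelian variety, compares the two by rigidity, and returns by cyclic base change. The induction starts from the Shimura–Taniyama conjecture.

Golfieri Madriaga, Pacetti and Rodriguez Villegas [GPR] have since made the motives explicit, using Euler's curves and Jacobi motives over a cyclotomic field and descending by means of involutions. Their congruences are obtained over the cyclotomic field, and are carried to the real field up to a quadratic twist. This theory leads to unconditional modularity theorems [MPV], [Tr], with longer proofs and further restrictions on the monodromy and the fibre.

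In this note we keep the idea of Darmon's induction, but run it inside a single abelian covering of the conic $u\bar u=t$, all of whose deck transformations are defined over $K$. The Frobenius traces over $K$ are then sums $-\sum_P\theta(F_P)$ in which only the character $\theta$ varies, so the congruences hold term by term. The ground field never changes. Belyi's theorems, real multiplication, the lifting of monodromy triples, base change and the Shimura–Taniyama conjecture all drop out. Apart from standard facts about étale cohomology and Galois representations, we quote only the modularity of odd two-dimensional Artin representations with solvable image.

To state the theorem, put $U=\mathbb P^1-\{0,1,\infty\}$. A representation
$$\varrho:G_{K(t)}\longrightarrow\mathbf{GL}_2(E)$$
is *rigid* if it factors through $\pi_1(U_K)$. Each $x\in U(K)$ then gives a specialization $\varrho[x]$, which is a representation of $G_K$. Write $\varrho^{\rm geom}$ for the restriction of $\varrho$ to $\pi_1(U_{\overline{\mathbb Q}})$. This group is topologically generated by the standard loops about $0,1,\infty$, whose images satisfy $\sigma_0\sigma_1\sigma_\infty=1$. The eigenvalues of the $\sigma_j$ are roots of unity (Lemma 2.1). Let $n$ be the least common multiple of their orders, and put $K_n=\mathbb Q(\cos(2\pi/n))$.

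THEOREM 1.2. *Let $\varrho$ be rigid, with $\varrho^{\rm geom}$ irreducible and some $\sigma_j$ unipotent. Suppose that $8\nmid n$, that $K\supseteq K_n$, and that Conjecture 1.1 holds for $K$. Then there is a character $\chi:G_K\to E^\times$ such that $\varrho[x]\otimes\chi^{-1}$ is modular for every $x\in U(K)$. If $E=\overline{\mathbb F}_\ell$, or if $\varrho[x]$ is potentially semistable above $\ell$, then $\varrho[x]$ itself is modular.*

Darmon's theorem is the case $K=K_n$, $x\in\mathbb Q$. There too $\varrho$ is taken up to twist, as it must be, and irreducibility is built into the definitions [Da, Def. 2.3]. The reducible case is treated in Remark 1 of Section 5.

*Attributions.* Lemma 2.1 is essentially in [Da], and Lemma 2.2 is classical rigidity in the style of Riemann and Levelt; both are proved below. Our covering is a twisted form of Euler's curves, whose involutions are used in [GPR]. Twisting character sums by norms goes back to [Ka, §8.8] and [Be], and Kummer theory over $K_n$ is developed in [Ko]. The monodromy computation follows the method of [AC]. Tripathi [Tr] compares Euler sums term by term over the cyclotomic field, when $n$ is odd and two of the $\sigma_j$ are unipotent.

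## 2. Rigid representations

Let $\varrho$ be rigid, with $\varrho^{\rm geom}$ irreducible and some $\sigma_j$ unipotent. After an automorphism of $U$ defined over $\mathbb Q$, we may assume that $j=1$.

LEMMA 2.1. *The eigenvalues of each $\sigma_j$ are roots of unity, and $\det\sigma_j=1$.*

*Proof.* A decomposition group at $j$ acts on its inertia subgroup through the cyclotomic character of $G_K$, whose image $\Omega\subset\hat{\mathbb Z}^\times$ is open and contains $-1$. So $\sigma_j$ is conjugate to $\sigma_j^k$ for $k\in\Omega$, and its eigenvalues satisfy $\lambda^{k^2-1}=1$. Taking $k$ with $\ell$-adic component different from $\pm1$ proves the first assertion.

A matrix conjugate to its inverse has determinant $1$ or eigenvalues $1,-1$. If the second assertion failed, $\sigma_0$ and $\sigma_\infty$ would therefore both be involutions, whence $\sigma_0\sigma_1\sigma_0^{-1}=\sigma_1^{-1}$. Then $\sigma_0$ would have an eigenvector in the fixed space of $\sigma_1$, contradicting irreducibility. □

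LEMMA 2.2. *Let $\tau_0\tau_1\tau_\infty=1$ in $\mathbf{SL}_2(E)$, with $\tau_1$ unipotent, and put $a=\operatorname{tr}\tau_0$, $b=\operatorname{tr}\tau_\infty$. The triple is irreducible if and only if $a\ne b$, and it is then determined up to conjugation by $(a,b)$.*

*Proof.* Let $e\neq0$ be fixed by $\tau_1$. If $e$ is an eigenvector of $\tau_0$, the triple is reducible and $a=b$. Otherwise, since $\operatorname{tr}\tau_0\tau_1=b$, in the basis $e,\tau_0e$ we have
$$\tau_0=\begin{pmatrix}0&-1\\1&a\end{pmatrix},\qquad \tau_1=\begin{pmatrix}1&b-a\\0&1\end{pmatrix}.$$
These matrices have a common eigenvector exactly when $a=b$. □

## 3. A covering of a family of conics

Fix $N\ge3$ with $K\supseteq K_N$, and put $\zeta=e^{2\pi i/N}$. The field $L=K(\zeta)$ is a totally imaginary quadratic extension of $K$, whose conjugation inverts $\zeta$.

Let $S$ be the surface of pairs $(u,v)$ with $u,v\ne0,1$ and $uv\ne1$, mapped to $U$ by $t=uv$. Let $C\to S$ be the étale covering
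$$y^N=\frac uv,\qquad z^N=\frac{1-u}{1-v},\tag{1}$$
with group $\Gamma=\mu_N\times\mu_N$ acting on $(y,z)$. The involution
$$\iota(u,v,y,z)=(v,u,y^{-1},z^{-1})$$
preserves $t$, and conjugation by $\iota$ inverts $\Gamma$.

*We give $S$ and $C$ the $K$-structures obtained by twisting by $\iota$ along $L/K$.* That is, $g\in G_K$ acts on points through their coordinates, followed by $\iota$ if $g\notin G_L$. Thus $S(K)$ consists of pairs $(u,\bar u)$ with $u\in L$, and the fibre $S_x$ above $x\in U(K)$ is an open subset of the conic $u\bar u=x$.

For $g\notin G_L$, the action on coordinates and the involution $\iota$ both invert $\Gamma$, so their composite commutes with $\Gamma$. Hence *every element of $\Gamma$ is defined over $K$*. So is $\iota$.

For $\alpha,\beta\in\mu_N$, let $\theta=(\alpha,\beta)$ denote the character
$$\theta(\zeta^r,\zeta^s)=\alpha^{r-s}\beta^s\tag{2}$$
of $\Gamma$. Call it *generic* if $\alpha\ne\beta^{\pm1}$. For any prime $p$, the composite $\pi_1(S)\to\Gamma\to\overline{\mathbb Q}_p^\times$ defines a rank one local system $\mathcal L_\theta$ on $S$. Its monodromy along a loop in $S(\mathbb C)$ is given by (2), where $r$ and $s$ are the winding numbers about $0$ of the functions
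$$\frac uv=\frac{u^2}t,\qquad \frac{1-u}{1-v}=\frac{u(1-u)}{u-t}.\tag{3}$$

Over $L$, the coordinate $u$ identifies $S$ with the complement in $\mathbb P^1\times U$ of the disjoint sections $u=0,\infty,1,t$. The monodromies of $\mathcal L_\theta$ about them are respectively
$$\alpha\beta,\qquad(\alpha\beta)^{-1},\qquad\beta/\alpha,\qquad\alpha/\beta.\tag{4}$$
Since $S(\mathbb C)\to U(\mathbb C)$ is a fibre bundle, $V_\theta=R^1t_!\mathcal L_\theta$ is a local system on $U_K$. By proper base change its specializations are
$$V_\theta[x]=H^1_c(S_x,\mathcal L_\theta),$$
where cohomology is always taken over $\overline{\mathbb Q}$.

PROPOSITION 3.1. *Let $x\in U(K)$.*

(a) *If $\theta$ is generic, then $H^2_c(S_x,\mathcal L_\theta)=0$, and $V_\theta[x]$ is two-dimensional, odd, unramified almost everywhere, and potentially semistable above $p$.*

(b) *If $\theta$ is not generic, all composition factors of the $G_L$-modules $H^i_c(S_x,\mathcal L_\theta)$ are one-dimensional.*

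*Proof.* (a) The curve $S_x$ is affine with Euler characteristic $-2$, and none of the numbers (4) is $1$. So $H^0_c=H^2_c=0$ and $\dim H^1_c=2$. At the four punctures the extension of $\mathcal L_\theta$ by zero equals its direct image, so $V_\theta[x]$ is a direct summand of the $H^1$ of the smooth completion of $C_x$. This $H^1$ is dual to the Tate module of an abelian variety, and is therefore unramified almost everywhere and potentially semistable.

At any real place of $K$, complex conjugation $c$ acts on $S_x(\mathbb C)$ by $(u,v)\mapsto(\bar v,\bar u)$. Its fixed locus $|u|^2=x$ is empty or a circle, and $c$ acts on the restriction of $\mathcal L_\theta$ to this locus by a constant sign. The locus has Euler characteristic $0$, so the Lefschetz formula shows that $c$ has trace $0$ on $V_\theta[x]$. Hence $\det c=-1$.

(b) By (4), the system $\mathcal L_\theta$ extends over $L$ across one of the pairs $\{0,\infty\}$, $\{1,x\}$, to a curve isomorphic to $\mathbb G_m$. Each $H^i_c$ of a rank one local system on $\mathbb G_m$ has dimension at most one, and the two added points are rational over $L$. The excision sequence gives the claim. □

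PROPOSITION 3.2. *If $\theta=(\alpha,\beta)$ is generic, the monodromies of $V_\theta$ at $0,1,\infty$ have eigenvalues $\{\alpha,\alpha^{-1}\}$, $\{1,1\}$, $\{\beta,\beta^{-1}\}$.*

*Proof.* Let $t$ run over a circle $T$ about the point in question. We shall cut each fibre along a circle, so that $t^{-1}(T)$ is partitioned into $T\times S^1$ and two open pieces $T\times Y_1$, $T\times Y_2$, each $Y_i$ being a twice punctured disc.

Since $\mathcal L_\theta$ has rank one, it is an external tensor product on each piece $T\times Y$. So the loop $T$ acts on $H^*_c(Y,\mathcal L_\theta)$ by a scalar, the monodromy of $\mathcal L_\theta$ along $T\times\{\text{point}\}$. The Euler characteristics of $S^1,Y_1,Y_2$ are $0,-1,-1$. By the excision sequence, the eigenvalues on $V_\theta$ are therefore the scalars belonging to $Y_1$ and $Y_2$. We read them off from (2).

*At $0$.* Take $|t|=1/4$ and cut along $|u|=|v|=1/2$. Trivialize the piece $|u|>1/2$ by $u$. With $u$ fixed, $v$ turns once about $0$ and not about $1$. So $(r,s)=(-1,0)$, and the scalar is $\alpha^{-1}$. Exchanging $u$ and $v$ gives $\alpha$ on the other piece.

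*At $\infty$.* Take $|t|=4$ and cut along $|u|=|v|=2$. Trivialize the piece $|u|<2$ by $u$. Now $v$ turns about both $0$ and $1$, so $(r,s)=(-1,-1)$ and the scalar is $\beta^{-1}$. The other piece gives $\beta$, so the orientation of $T$ is immaterial.

*At $1$.* Take $|t-1|=1/4$ and cut along $|u-1|=1/2$. Trivialize the outer piece by $u$. With $u$ fixed, neither function in (3) winds about $0$. Trivialize the inner piece by $w=(u-1)/(t-1)$, where $|w|<2$ and $w\ne0,1$. The functions (3) become $u^2/t$ and $uw/(1-w)$. With $w$ fixed they do not wind either, because $u$ and $t$ stay in the right half-plane. Both scalars are $1$. □

COROLLARY 3.3. *Let $\varrho$ be as in Section 2, suppose that $n\mid N$, and take $p=\ell$. There are a generic $\theta$ and a character $\chi$ of $G_K$ such that $\varrho\simeq V_\theta\otimes\chi$ if $E=\overline{\mathbb Q}_\ell$, and $\varrho\simeq\bar V_\theta\otimes\chi$ if $E=\overline{\mathbb F}_\ell$.*

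*Proof.* Choose $\alpha,\beta\in\mu_N$ whose images in $E$ are eigenvalues of $\sigma_0,\sigma_\infty$. By Lemmas 2.1 and 2.2, $\theta=(\alpha,\beta)$ is generic. Let $V$ be $V_\theta$ or $\bar V_\theta$, as appropriate. Proposition 3.2 and Lemma 2.2 give $V^{\rm geom}\simeq\varrho^{\rm geom}$. By Schur's lemma, $\operatorname{Hom}(V^{\rm geom},\varrho^{\rm geom})$ is a line. The group $G_K$ acts on it by a character $\chi$, and evaluation is an isomorphism $V\otimes\chi\to\varrho$. □

## 4. Congruences

Fix $x\in U(K)$. For almost all primes $\mathfrak q$ of $K$, the $\Gamma$-covering $C_x\to S_x$ and the involution $\iota$ have good reduction. Each point $P$ of $S_x$ over the residue field $k_{\mathfrak q}$ then has a geometric Frobenius element $F_P\in\Gamma$. Put
$$a_\theta(\mathfrak q)=-\sum_{P\in S_x(k_{\mathfrak q})}\theta(F_P)\ \in\ \mathbb Z[\zeta].$$
Grothendieck's trace formula [De, Rapport] gives, for every $\theta$ and almost all $\mathfrak q$,
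$$a_\theta(\mathfrak q)=\operatorname{tr}\big(\mathrm{Frob}_{\mathfrak q}\mid H^1_c(S_x,\mathcal L_\theta)\big)-\operatorname{tr}\big(\mathrm{Frob}_{\mathfrak q}\mid H^2_c(S_x,\mathcal L_\theta)\big).\tag{5}$$

For generic $\theta$, the Frobenius traces of $V_\theta[x]$ are thus the numbers $a_\theta(\mathfrak q)$, which do not involve $p$. The traces attached to an eigenform are also independent of $p$. By Chebotarev's theorem, *if $V_\theta[x]$ is modular for one $p$, it is modular for all $p$*.

THEOREM 4.1. *Let $\theta$ be generic, let $p$ be odd, and let $\theta'$ be the prime-to-$p$ part of $\theta$.*

(a) *If $\theta'$ is generic, then $\bar V_\theta[x]\simeq\bar V_{\theta'}[x]$ as semisimplified representations of $G_K$.*

(b) *If $\theta'$ is not generic, the restriction of $\bar V_\theta[x]$ to $G_L$ is reducible.*

(c) *If $\theta^4=1$, the semisimplification of $\bar V_\theta[x]$ can be realized over $\mathbb F_p$.*

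*Proof.* Roots of unity of $p$-power order reduce to $1$ in $\overline{\mathbb F}_p$. So $a_\theta(\mathfrak q)$ and $a_{\theta'}(\mathfrak q)$ have the same reduction.

In case (a), the two representations have the same trace, by (5) and Chebotarev's theorem. They have the same determinant because $2\det g=(\operatorname{tr}g)^2-\operatorname{tr}g^2$. The Brauer–Nesbitt theorem applies.

In case (b), formula (5) and Proposition 3.1(b) express the trace of $\bar V_\theta[x]$ on $G_L$ as a linear combination of one-dimensional characters. The traces of distinct irreducible representations over $\overline{\mathbb F}_p$ are linearly independent, so the restriction is reducible.

For (c), note that $F_{\iota P}=F_P^{-1}$, so $a_\theta(\mathfrak q)$ is real. If $\theta^4=1$, it also lies in $\mathbb Z[i]$, and hence in $\mathbb Z$. The characteristic polynomials of $\bar V_\theta[x]$ then have coefficients in $\mathbb F_p$, and a semisimple representation with this property is realizable over $\mathbb F_p$ [DS, Lemme 6.13]. □

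## 5. Proof of the main result

We use the following classical theorem. *Let $p$ be odd. An odd semisimple representation $G_K\to\mathbf{GL}_2(\overline{\mathbb F}_p)$ is modular in each of these cases:*

(i) *it is reducible on a subgroup of index two;*

(ii) *$p=3$ and it takes values in $\mathbf{GL}_2(\mathbb F_3)$.*

In case (i) it is a sum of two characters or is induced from a character, and Teichmüller lifts give an Eisenstein or theta series of weight one (Hecke; see [JL]). In case (ii) it lifts to an odd representation into $\mathbf{GL}_2(\mathbb Z[\sqrt{-2}])$ with solvable image, which is modular by Langlands and Tunnell [La], [Tu]; compare [W, Ch. 5].

THEOREM 5.1. *Assume Conjecture 1.1 for $K$. If $\theta$ is generic and its order is not divisible by $8$, then $V_\theta[x]$ is modular for every $x\in U(K)$.*

*Proof.* By Proposition 3.1(a), Conjecture 1.1 and the independence of $p$, it suffices to find one odd $p$ for which $\bar V_\theta[x]$ is modular. We argue by induction on the order of $\theta$.

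If $\theta^4=1$, take $p=3$ and apply Theorem 4.1(c) and (ii). Otherwise the order has an odd prime factor $p$. Let $\theta'$ be the prime-to-$p$ part of $\theta$. If $\theta'$ is generic, apply Theorem 4.1(a) and the induction hypothesis. If it is not, apply Theorem 4.1(b) and (i). □

*Proof of Theorem 1.2.* Take $N=n$ if $n\ge3$, and $N=4$ otherwise. Then $n\mid N$, $8\nmid N$, and $K_N=K_n\subseteq K$. By Corollary 3.3, $\varrho[x]\otimes\chi^{-1}$ is $V_\theta[x]$ or its reduction, so it is modular by Theorem 5.1.

Twisting by a character of finite order preserves modularity. This settles the last assertion when $E=\overline{\mathbb F}_\ell$. When $E=\overline{\mathbb Q}_\ell$, it shows that the reduction of $\varrho[x]=V_\theta[x]\otimes\chi$ is modular. Moreover $\varrho[x]$ is odd, and it is unramified almost everywhere, as every $\ell$-adic character of $G_K$ is. If it is potentially semistable, Conjecture 1.1 shows that it is modular. □

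*Remark* 1. Suppose that $\varrho^{\rm geom}$ is reducible, and that $\varrho[x]$ is odd and, in the $\ell$-adic case, satisfies the local hypotheses of Conjecture 1.1. If $\varrho^{\rm geom}$ is not scalar, it has one or two stable lines, which $G_{K(t)}$ permutes. Then $\varrho[x]$ is reducible on a subgroup of index two, and it is modular by (i) and the conjecture. If $\varrho^{\rm geom}$ is scalar, the family is a twist of a constant one and $K_n=\mathbb Q$. Here $\varrho[x]$ is an arbitrary odd representation, and its residual modularity over $\mathbb Q$ is Serre's conjecture, proved in [KW]. This case lies outside the scope of [Da].

*Remark* 2. The hypothesis $8\nmid n$ serves only to make the induction end at $\theta^4=1$. Conjecture 1.1 is used only over the field $K$ itself. In Theorem 5.1 it is needed only at $3$ and at the odd primes dividing the order of $\theta$.

## References

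[AC] N. A'Campo, La fonction zêta d'une monodromie, *Comment. Math. Helv.* **50** (1975), 233–248.

[Be] F. Beukers, Fields of definition of finite hypergeometric functions, arXiv:1805.02863.

[Da] H. Darmon, Modularity of fibres in rigid local systems, *Ann. of Math.* **149** (1999), 1079–1086.

[De] P. Deligne, *Cohomologie étale (SGA 4½)*, Lecture Notes in Math. **569**, Springer, 1977.

[DS] P. Deligne and J.-P. Serre, Formes modulaires de poids 1, *Ann. Sci. École Norm. Sup.* **7** (1974), 507–530.

[GPR] F. Golfieri Madriaga, A. Pacetti and F. Rodriguez Villegas, On rank 2 hypergeometric motives, arXiv:2603.17978.

[JL] H. Jacquet and R. P. Langlands, *Automorphic Forms on GL(2)*, Lecture Notes in Math. **114**, Springer, 1970.

[Ka] N. M. Katz, *Gauss Sums, Kloosterman Sums, and Monodromy Groups*, Ann. of Math. Studies **116**, Princeton, 1988.

[Ko] T. Komatsu, Arithmetic of Rikuna's generic cyclic polynomial and generalization of Kummer theory, *Manuscripta Math.* **114** (2004), 265–279.

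[KW] C. Khare and J.-P. Wintenberger, Serre's modularity conjecture (I), (II), *Invent. Math.* **178** (2009), 485–586.

[La] R. P. Langlands, *Base Change for GL(2)*, Ann. of Math. Studies **96**, Princeton, 1980.

[MPV] D. Mocanu, A. Pacetti and L. Villagra Torcomian, On modularity of totally real rank 2 hypergeometric motives and Darmon's program, arXiv:2612.18507.

[Tr] M. Tripathi, Hilbert modularity of finite-field hypergeometric functions with odd denominators, arXiv:2612.23598.

[Tu] J. Tunnell, Artin's conjecture for representations of octahedral type, *Bull. Amer. Math. Soc.* **5** (1981), 173–175.

[W] A. Wiles, Modular elliptic curves and Fermat's Last Theorem, *Ann. of Math.* **141** (1995), 443–551.
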